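\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\new}{\mathrm{new}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar\rho}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
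\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sign patterns in congruence classes mod 2]{Atkin--Lehner sign patterns in congruence classes of newforms mod 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Atkin--Lehner sign patterns of the newforms congruent mod 2 to a given non-Eisenstein newform, in every squarefree level and every even weight. All patterns occur, except for certain dihedral forms characterized by the vanishing of a Selmer group, where exactly half occur. We also prove results for Eisenstein classes and for Hilbert modular forms.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask which Atkin--Lehner signs can be found among the newforms congruent mod 2 to a given one. We describe the results over $\Q$ first and come to totally real fields afterwards.

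Let $N>1$ be squarefree, with $\omega(N)$ prime factors, and let $k\ge2$ be even. Fix a prime $\lambda$ of $\bar\Q$ above $2$. For newforms $f,g\in S_k^\new(N)$ on $\Gamma_0(N)$, write $f\equiv g$ if $a_n(f)\equiv a_n(g)\bmod\lambda$ for all $n\ge1$. A sign pattern for $M\mid N$ is a family of signs $(\eps_p)_{p\mid M}$. The pattern of $g$ is the family of its Atkin--Lehner eigenvalues $w_p(g)$.

Martin \cite[Theorem 1.1]{M} showed that each $f$ is congruent to an eigenform with any prescribed pattern for $M$, under the following hypotheses: $\omega(N)$ is odd, some odd prime factor of $N/M$ splits in $\Q(\sqrt{-d})$ for each $1<d\mid M$, and one splits in $\Q(i)$ if $M$ is even. These never allow $M=N$. We take $M=N$, drop the hypotheses, and find the exceptions.

Let $\rb_f:G_\Q\to\mathrm{SL}_2(\bar\F_2)$ be the semisimple residual representation of $f$, and let $G_p$ denote a decomposition group at $p$. For $d\mid N$, say that $f$, or $\rb_f$, has \emph{type $d$} if no prime factor of $N$ splits in $K=\Q(\sqrt{-d})$ and $\rb_f=\Ind_K^\Q\psi$ is irreducible. There is at most one such $d$. Consider forms of type $d$ satisfying one of the following conditions:
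\begin{enumerate}[(a)]
\item $k=2$;
\item $k=4$, $a_2(f)\equiv0$, and either $\psi$ is ramified at $2$, or $N$ is odd and $d\equiv1\bmod4$;
\item $k\in\{4,6\}$ and $d$ is even;
\item $d\equiv7\bmod8$ and $a_2(f)\not\equiv0$.
\end{enumerate}
For such $f$, let $H/K$ be the cyclic extension cut out by $\psi$. Define $\Sel(f)$ to be the space of continuous homomorphisms $y:\mathbb A_H^\times/H^\times\to\bar\F_2$ such that $y(gx)=\psi(g)^2y(x)$ for $g\in\mathrm{Gal}(H/K)$, and such that at each prime $\fP\mid p$ of $H$:
\begin{enumerate}[(S1)]
\item if $p\nmid2N$, then $y$ is unramified;
\item if $p\mid N$ and $\psi$ is unramified at $p$, then $y$ vanishes on $\Q_p^\times\subset H_\fP^\times$;
\item if $p=2$ is not covered by (S2) and does not split in $K$, then $y$ vanishes on $\pm(1+\fP^2)$;
\item if $p=2$ splits as $\fl\bar\fl$, labelled so that $\psi(\fl)\equiv a_2(f)$, and $\fP\mid\fl$, then $y$ vanishes on $H_\fP^\times$.
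\end{enumerate}
This space can be read off from a ray class group of $H$. Call $f$ \emph{exceptional} if it has type $d$, one of (a)--(d) holds, $\rb_f|_{G_2}$ is nontrivial, and $\Sel(f)=0$.

\begin{thm}\label{thm1}
Let $f\in S_k^\new(N)$ be a newform with $\rb_f$ irreducible.
\begin{enumerate}[\rm(i)]
\item If $f$ is not exceptional, then every sign pattern for $N$ is the pattern of a newform $g\equiv f$. If $f$ has type $d$ for no $d$, then all $2^{\omega(N)}$ patterns occur equally often.
\item If $f$ is exceptional of type $d$, then $\eps$ is the pattern of a newform $g\equiv f$ if and only if $\prod_{p\mid d}\eps_p=\prod_{p\mid d}w_p(f)$.
\end{enumerate}
\end{thm}

Exceptional forms of all four kinds exist (Remark \ref{rem:ex}). If $\rb_f$ is reducible, then it is trivial and we call $f$ Eisenstein. Our second theorem includes these forms.

\begin{thm}\label{thm2}
Let $f\in S_k^\new(N)$ be a newform with $k\ge8$. Suppose that $N$ has at least $3$ odd prime factors, or that $k\ge28$, or that $\rb_f$ is irreducible. Then every sign pattern for $N$ is the pattern of a newform $g\in S_k^\new(N)$ with $a_n(g)\equiv a_n(f)$ for all odd $n$ and $a_2(g)\equiv0$.
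\end{thm}

Here $g\equiv f$ whenever $a_2(f)\equiv0$, which is automatic for even $N$. None of the numbers $8$, $3$, $28$ can be lowered (Remark \ref{rem:ex}).

We do not obtain a complete classification for Eisenstein forms. Outside the range of Theorem \ref{thm2}, we compute the differences between the multiplicities of all patterns (Theorem \ref{thm:trace}), but cannot always decide whether the least multiplicity is zero. This is still enough to recover Martin's congruences. It also shows that in weight 2 with $\omega(N)$ even, at most $1+\binom{\omega(N)+1}{2}$ patterns are missing, a bound attained at $N=210$ (Proposition \ref{prop:eis}).

Besides \cite{M}, the closest earlier result is due to Le Hung and Li \cite{LL}. For elliptic curves with surjective mod 2 representation satisfying some further conditions, they prescribe all signs but one in weight 2, and all signs if the discriminant is positive. Their tables show that the last sign is sometimes forced and sometimes free: the class of $X_0(11)$ has two patterns in level $77$ and four in level $187$. Theorem \ref{thm1} says what decides this. In weight 2 and prime level, lower bounds for the size of dihedral classes are studied in \cite{CE,KM,T}. The distribution of signs in the whole newspace is computed in \cite{Mdim}, and the patterns absent from $S_2^\new(N)$ are listed in \cite{PPV}.

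\medskip
The proofs have two parts. In Sections \ref{sec:qmf} and \ref{sec:dist} we compute the trace of each Atkin--Lehner operator on a single congruence class. That only dihedral and Eisenstein classes should contribute is an instance of the Smith theory of Treumann and Venkatesh \cite{TV}. To get exact traces in the presence of units, we rotate closed paths, as in the classical proof of the Gauss congruences for traces of matrix powers. This reduces Theorem \ref{thm1} to deciding when $W_d$ is a scalar on a dihedral class in weight 2.

We answer that question in Section \ref{sec:dih}. If $\Sel(f)=0$, the Galois representation over the Hecke algebra is dihedral mod 2, and Artin reciprocity fixes the sign. (For related links between deformations, dihedral images and Selmer groups, see \cite{DW,Du}.) Conversely, if the sign is fixed, Mazur's principle \cite{R} produces cohomology classes ramified at one auxiliary prime. These annihilate $\Sel(f)$, as in the Euler system argument of \cite{BD}. No modularity lifting theorem is needed. Section \ref{sec:cong} deduces the two theorems.

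The first part works over any totally real field and in any level. For Hilbert newforms whose residual representation is irreducible and not induced from a CM extension, it gives exact equidistribution of the signs at the primes exactly dividing the level (Theorem \ref{thm:hilb}). The corresponding result in \cite{M} assumes narrow class number one, squarefree level and equidistribution in weight 2.

\section{Quaternionic modular forms}\label{sec:qmf}

Let $F$ be totally real, $B/F$ a totally definite quaternion algebra, and $\calO$ an Eichler order of reduced discriminant $\fN$. The group $\Gamma=B^\times/F^\times$ acts on
\[ Y=\hat B^\times/\hat F^\times\hat\calO^\times={\prod}'_v Y_v \]
with finitely many orbits and finite stabilizers. Use $\lambda$ to embed $\bar\Q$ in $\bar\Q_2$. For even weights $k_i\ge2$, let $V=\bigotimes_i\mathrm{Sym}^{k_i-2}\otimes\det^{1-k_i/2}$, a representation of $(B\otimes\Q_2)^\times$ over $\bar\Q_2$, with character $\theta$. Let $\calM$ be the space of $\Gamma$-equivariant maps $Y\to V$.

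For $\fl\nmid\fN$, the set $Y_\fl$ is the vertex set of a tree, and $T_\fl$ sums over neighbours at $\fl$. In general we use only $\fl\nmid2$. When $F=\Q$ we multiply $T_\ell$ by the usual factor $\ell^{k/2-1}$ and may also allow $\ell=2$. If $\fp$ exactly divides $\fN$, then $Y_\fp$ has two points when $B_\fp$ is a division algebra, and is the set of oriented edges of a tree otherwise. Let $\sigma_\fp$ exchange the two points, or reverse the edges.

By the Jacquet--Langlands correspondence, $\calM$ is the space of cusp forms of level $\fN$ and trivial central character that are new at the primes ramified in $B$, together with the functions of the reduced norm in parallel weight 2. The involution $\sigma_\fp$ corresponds to $-W_\fp$ if $B$ ramifies at $\fp$, and to $W_\fp$ otherwise. If $\m$ is a system of Hecke eigenvalues mod $\lambda$, a subscript $\m$ denotes the sum of the generalized eigenspaces whose eigenvalues reduce to $\m$.

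\subsection{Traces on a congruence class}
Let $\fd\ne(1)$ be a product of distinct primes exactly dividing $\fN$, and put $\sigma=\prod_{\fp\mid\fd}\sigma_\fp$. Let $K$ run over the quadratic subfields of $B$ up to conjugacy, and put $\Gamma_K=K^\times/F^\times$. The map $z\mapsto z/\bar z$ identifies the torsion of $\Gamma_K$ with the roots of unity of $K$. Choose a generator $s_K$ of its 2-part, and set
\[ Y_K=\{y\in Y: s_Ky=\sigma y\}={\prod}'_vY_{K,v}. \]
The pairs $(\gamma,y)$ with $\gamma y=\sigma y$ form finitely many $\Gamma$-orbits. So $\Gamma_K\backslash Y_K$ is finite, and empty for almost all $K$. Let $\calM_K$ be the space of $\Gamma_K$-equivariant maps $Y_K\to V$. We let $T_\fl$ act on it by summing only over neighbours in $Y_K$. These operators commute with each other and with $\sigma$.

If $\fl\nmid2\fN$ is inert in $K$, then $s_K/\bar s_K\not\equiv1\bmod\fl$, so $s_K$ fixes only one vertex of $Y_\fl$. Hence
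\begin{equation}\label{eq:inert}
T_\fl=0\text{ on }\calM_K.
\end{equation}

\begin{prop}\label{prop:loc}
For every $\m$, we have $\tr(\sigma\mid\calM_\m)=\frac12\sum_K\tr(\sigma\mid\calM_{K,\m})$.
\end{prop}

\begin{proof}
Let $T$ be a $\bar\Z_2$-linear combination of $1$ and the $T_\fl$, with kernel $t(y,y')$. By translating a lattice in $V$, we get lattices $V_y$ with $V_{\gamma y}=\gamma V_y$, $V_{\sigma y}=V_y$ and $t(y,y')V_{y'}\subset V_y$. (When $T_2$ is allowed, start from the standard lattice and use the factor $2^{k/2-1}$.) So the eigenvalues of $T$ on $\calM$ and on each $\calM_K$ are integral.

For $m\ge1$, a \emph{path} is a pair $P=(\gamma,(y_i)_{i\in\Z})$ with $\gamma\in\Gamma$, $y_{i+m}=\gamma\sigma y_i$ and $t(y_i,y_{i+1})\ne0$. Its weight is $\mathrm{wt}(P)=\theta(\gamma)\prod_{i\bmod m}t(y_i,y_{i+1})$, which is integral by the above. Summing the kernel of $\sigma T^m$ over the diagonal gives
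\begin{equation}\label{eq:paths}
\tr(\sigma T^m\mid\calM)=\sum_{P\bmod\Gamma}\frac{\mathrm{wt}(P)}{|\mathrm{Stab}_\Gamma P|}
=\frac12\sum_K\ \sum_{\substack{P\bmod\Gamma_K\\ \gamma\in\Gamma_K}}\frac{\mathrm{wt}(P)}{|\mathrm{Stab}_{\Gamma_K}P|}.
\end{equation}
For the second equality, the norm of $\gamma$ has odd valuation at the primes of $\fd$. So $\gamma\ne1$ lies in a unique quadratic subfield $K$, and $\Gamma_K$ has index 2 in its normalizer. The denominators are bounded independently of $m$.

Fix $K$. The shift $(y_i)\mapsto(y_{i+1})$ permutes the $\Gamma_K$-classes of paths and preserves the summands. Its $m$th power is the involution $\sigma$. So a class not fixed by $\sigma$ has an orbit whose length has the same 2-adic valuation as $2m$.

A class is fixed by $\sigma$ if and only if some $s\in\Gamma_K$ satisfies $sy_i=\sigma y_i$ for all $i$. Such an $s$ has finite order, and its norm shows that it is not a square. Thus $s_K$ is an odd power of $s$, and the condition says exactly that all $y_i$ lie in $Y_K$. These paths contribute $\tr(\sigma T^m\mid\calM_K)$. Therefore
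\[ \tr(\sigma T^m\mid\calM)-\tfrac12\sum_K\tr(\sigma T^m\mid\calM_K)\longrightarrow0\qquad\text{as } v_2(m)\to\infty. \]

Choose $T$ whose values $T(\m)\in\bar\F_2$ on the finitely many systems that occur are nonzero and distinct. Take $m=r2^{j!}$ and let $j\to\infty$. We get $\sum_\m\Delta_\m[T(\m)]^r=0$ for all $r\ge1$, where $\Delta_\m$ is the difference of the two sides of the proposition and $[\,\cdot\,]$ is the Teichm\"uller lift. By the Vandermonde determinant, every $\Delta_\m$ is zero.
\end{proof}

\subsection{Hilbert modular forms}

\begin{thm}\label{thm:hilb}
Let $f$ be a Hilbert newform over $F$ of any level $\fN$, with trivial central character and even weights $k_i\ge2$. Suppose $\rb_f$ is irreducible and not induced from a totally imaginary quadratic extension. Among the newforms of the same level, weight and central character with residual representation $\rb_f$, all sign patterns at the primes exactly dividing $\fN$ occur equally often.
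\end{thm}

\begin{proof}
Let $\m$ be the system of $f$. We must show that each $W_\fd$ as above has trace zero on the $\m$-part of the newspace. For a totally imaginary quadratic $K/F$, the group $\rb_f(G_K)$ spans the matrix algebra. So $\tr\rb_f$ does not vanish identically outside $G_K$, and $\calM_{K,\m}=0$ by \eqref{eq:inert} and the Chebotarev theorem.

Choose $B$ ramified at no finite prime or at one prime of $\fd$, according to the parity of $[F:\Q]$. Functions of the norm have even eigenvalues. So Proposition \ref{prop:loc} shows that $W_\fd$ has trace zero on the $\m$-part of the corresponding cusp forms of level $\fN'$, whenever $\fd\mid\fN'\mid\fN$. Forms old at a prime of $\fd$ contribute zero. The other oldforms contribute multiples of the traces on newspaces of smaller levels divisible by $\fd$. Induction on $\fN'$ finishes the proof.
\end{proof}

\section{Distribution of signs}\label{sec:dist}

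From now on $F=\Q$, $N$ is squarefree, and $L$ is its odd part. Put
\[ n=k/2-1,\qquad e_j=(-1)^{\lfloor n/j\rfloor},\qquad u_p=-W_p,\qquad u_d=\prod_{p\mid d}u_p. \]
Then $a_p=p^nu_p$ on newforms for $p\mid N$. So $f\equiv g$ if and only if $\rb_f\simeq\rb_g$ and, when $N$ is odd, $a_2(f)\equiv a_2(g)$.

Let $S_k^\new(N)^*$ be $S_k^\new(N)$ if $k>2$. If $k=2$, add to it an eigenform with $a_\ell=\ell+1$ and all $u_p=1$, counted with multiplicity $-\mu(N)$. For odd $\omega(N)$ this is the augmented space of \cite{M}, and equals $\calM$ for $B$ of discriminant $N$. For even $\omega(N)$ it is a virtual space. In that case choose an odd prime $q\mid N$ and take $B$ of discriminant $N/q$. Indexing $\calM$ by the level, we have
\begin{equation}\label{eq:virt}
S_k^\new(N)^*=\calM(N)-\calM(N/q)^{\oplus2},
\end{equation}
where $u_q$ acts by $-\sigma_q$ on the first term and exchanges the two copies in the second.

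Let $\rb$ be trivial or come from a newform of squarefree level. It has determinant 1, and inertia at odd primes acts unipotently. So if $\rb$ is reducible, it is trivial. If $\rb=\Ind_K^\Q\psi$ is irreducible with $K=\Q(\sqrt{-d})$, then $\psi$ is an odd order character of $\Pic\Z[\sqrt{-d}]$. Hence $d>3$, and $\psi$ can ramify only at 2, and only if $d\equiv3\bmod8$. Where $\psi$ is unramified, it is trivial at primes that are not split in $K$. It is ramified exactly when $\rb|_{G_2}$ is irreducible.

We also recall the following facts (see \cite[\S2]{E}). In odd level, if $a_2(f)\not\equiv0$, then $\rb_f|_{G_2}$ has unramified constituents with Frobenius values $a_2(f)^{\pm1}$. In odd level and weight 2, if $a_2(f)\equiv0$, then $\rb_f|_{G_2}$ is irreducible. In even level and weight 2 it is unipotent.

\subsection{Traces}
For $1<d\mid N$, let $h_d$ be the 2-part of the class number of $K=\Q(\sqrt{-d})$, and let $r$ be the number of odd primes dividing $N/d$. Take $\psi=1$ if $\rb$ is trivial. Define $\delta$ by the following table.
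\begin{center}
\begin{tabular}{l|c|c}
 & $N$ odd & $N$ even\\ \hline
$d\equiv1,2\bmod4$ & $e_1$ & $e_1$\\
$d\equiv3\bmod8$, $\psi$ unramified & $e_1+e_3$ & $2e_3$\\
$d\equiv3\bmod8$, $\psi$ ramified & $(3e_1-e_3)/2$ & $e_1-e_3$\\
$d\equiv7\bmod8$ & $2e_1$ & $0$
\end{tabular}
\end{center}

\begin{thm}\label{thm:trace}
Let $t_d$ be the trace of $u_d$ on the $\rb$-part of $S_k^\new(N)^*$.
\begin{enumerate}[\rm(i)]
\item If $\rb$ is irreducible, then $t_d=-\mu(N)2^rh_d\delta$ if $\rb$ has type $d$, and $t_d=0$ otherwise.
\item If $\rb$ is trivial, then $t_d=-\mu(N)2^{r-1}(h_d\delta+e_2)$. Here the first term is omitted if a prime factor of $N$ splits in $K$. The second is omitted unless $d=2$ and no prime factor of $N$ splits in $\Q(i)$.
\item For odd $N$, the trace is divided among the values of $a_2\bmod\lambda$ as follows. If $d\equiv7\bmod8$ and $2=\fl\bar\fl$, half comes from $a_2\equiv\psi(\fl)$ and half from $a_2\equiv\psi(\bar\fl)$. Otherwise it all comes from $a_2\equiv1$ if $k=2$ and $\psi$ is unramified, and from $a_2\equiv0$ if not. The other values of $a_2$ give trace zero.
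\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition \ref{prop:loc}. If $Y_K\ne\emptyset$, then $s_K$ has norm $d$ up to squares. So $s_K=\sqrt{-d}$, or else $d=2$ and $s_K=1+i$. We count the $K_p^\times$-orbits on each $Y_{K,p}$.

For $p\nmid2N$ there is one orbit. If $B$ ramifies at $p$, there is one orbit if $p$ ramifies in $K$ and there are two if $p$ is inert; if $p$ splits, $K$ does not embed in $B$. Now consider the prime $q$ in \eqref{eq:virt}. If $q\mid d$, then $s_K$ reverses exactly one edge, giving one orbit, which counts as $-1$ because $u_q=-\sigma_q$. If $q\nmid d$, the fixed oriented edges and the fixed vertices give $0-2$ orbits for $q$ inert and $2-2$ for $q$ split. All these orbits have stabilizer $\Q_p^\times\fo_{K,p}^\times$. So the odd primes contribute a factor $-\mu(N)2^r$, or zero if a prime factor of $L$ splits.

For even $N$ the orbits at 2 have just been counted. For odd $N$, the set $Y_{K,2}$ has one orbit for each order $R\supset\Z[\sqrt{-d}]$, with stabilizer $\Q_2^\times R_2^\times$.

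An orbit with order $R$ contributes to $\calM_K$ a basis of characters $\Psi$ of $\hat K^\times/\hat\Q^\times\hat R^\times$ with $\Psi(z)=(z/\bar z)^j$ on $K^\times$, where $|j|\le n$. On $\Psi$, the operator $\sigma$ acts by $(s_K/\bar s_K)^j$. The odd Hecke eigenvalues reduce to the traces of $\Ind\bar\Psi$, where $\bar\Psi$ is the reduction of $x\mapsto\Psi(x)(x_2/\bar x_2)^{-j}$.

For fixed $j$, such $\Psi$ exist when $(z/\bar z)^j$ is trivial on $R^\times$, and then form a torsor under the characters of $\Pic R$. The 2-part of $\Pic R$ has order $h_d$ when $K=\Q(\sqrt{-d})$. So $\psi$ arises as $\bar\Psi$ exactly $h_d$ times if it agrees with $(x/\bar x)^{-j}\bmod\lambda$ on $R_2^\times$, and otherwise not at all. This is no condition unless $d\equiv3\bmod8$ and $R=\fo_K$. In that case an unramified $\psi$ arises when $3\mid j$, and if $\psi$ is ramified, exactly one of $\psi^{\pm1}$ arises when $3\nmid j$. For $K=\Q(i)$ there is one $\Psi$ for each even $j$, and $\bar\Psi=1$. Parts (i) and (ii) now follow from
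\[ \sum_{|j|\le n}(-1)^j=e_1,\qquad\sum_{|j|\le n,\ 2\mid j}i^j=e_2,\qquad\sum_{|j|\le n,\ 3\mid j}(-1)^j=e_3, \]
since both $\psi$ and $\psi^{-1}$ give $\rb$.

For (iii), $T_2$ acts on $\calM_K$ as $2^n$ times the adjacency operator $A$ of $Y_{K,2}$. If $d\equiv1\bmod4$, this graph is an edge, and $A^2=1$. If $d\equiv3\bmod8$, it is a vertex with its three neighbours. Then $A^2=3$ on the characters trivial on $\fo_{K,2}^\times$, and $A=0$ on the others. This settles both cases.

If $d\equiv7\bmod8$, the graph is a line with a leaf at each vertex. Each $\Psi$ occurs once on the line and once on the leaves, and there $T_2$ has characteristic polynomial
\[ X^2-2^n\bigl(\Psi(\fl)+\Psi(\fl)^{-1}\bigr)X-4^n. \]
With a suitable labelling of $\fl$, the number $2^{-j}\Psi(\fl)$ is a unit reducing to $\bar\Psi(\fl)$. So the roots reduce to $\bar\Psi(\fl)$ and $\bar\Psi(\fl)^{-1}$ if $n=0$. For $n>0$ they reduce to $0$ and $\bar\Psi(\fl)^{\pm1}$ if $j=\pm n$, and both reduce to $0$ otherwise. The nonzero roots account for the whole of $t_d$, divided as stated.
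\end{proof}

\begin{rem}
Under Martin's hypotheses on $M$, every $u_d$ with $1<d\mid M$ has trace zero on every congruence class. So each class in $S_k^\new(N)^*$, Eisenstein or not, contains all patterns for $M$ equally often.
\end{rem}

\subsection{Dimensions}
Put $\beta=\lfloor k/3\rfloor$ and $\alpha=k-1-2\beta$. For $k=2,4,6,8,10$, the pair $(\alpha,\beta)$ is $(1,0)$, $(1,1)$, $(1,2)$, $(3,2)$, $(3,3)$. Both entries are nondecreasing in $k$, and $|\alpha-\beta|\le1$.

\begin{prop}\label{prop:dim}
Let $L>1$. There are constants $a,b,z$, independent of $k$, such that
\begin{align*}
\dim S_k^\new(L)^*_{\rb}&=(\alpha+\beta)a+\beta b+e_1z,\\
\dim S_k^\new(2L)^*_{\rb}&=2\beta a+\alpha b-e_1z.
\end{align*}
Here $z=-\mu(L)2^{\omega(L)-2}$ if $\rb$ is trivial and all primes dividing $L$ are $3\bmod4$, and $z=0$ otherwise.
\end{prop}

\begin{proof}
Work in level $L$, with $B$ split at 2 and with odd Hecke operators only. Take $\sigma=1$ in the first sum of \eqref{eq:paths}. In every path $\gamma$ fixes a vertex of $Y_2$, so $\theta$ may be regarded as a class function on $\mathrm{PGL}_2(\Z_2)$. Replacing $\theta$ by $(\nu-2)\theta$, where $\nu$ counts fixed points on $\mathbb P^1(\F_2)$, gives the traces for level $2L$ new at 2. At $1$, at an element $\zeta$ of order 3, and at $i$, these two functions take the values
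\[ (\alpha+2\beta,\ \alpha-\beta,\ e_1)\qquad\text{and}\qquad(\alpha+2\beta,\ 2\beta-2\alpha,\ -e_1). \]

Let $\rb$ be irreducible. Let $\Theta$ be a linear combination of these functions, for various $k$, with $\Theta(1)=\Theta(\zeta)=0$. We claim that the same combination of the dimensions of the $\rb$-parts vanishes. The terms with $\gamma=1$ are zero, so we can split the sum by fields $K$ as before. If a class of paths has an orbit of length $m'$ under the shift, then $\gamma=\gamma_0^{m/m'}s$. Here $\gamma_0\in\Gamma_K$ fixes the same vertex of $Y_2$, and $s\in\Gamma_K$ fixes all the $y_i$, so $s$ is a root of unity.

Unless $K=\Q(i)$ and the path is fixed by $i$, we have $s^3=1$. Then $\gamma^3\to1$, and hence $\Theta(\gamma)\to0$, uniformly as $v_2(m/m')\to\infty$. So $m'\Theta(\gamma)\to0$ uniformly as $v_2(m)\to\infty$. The paths fixed by $i$ give traces on spaces of functions on the fixed set of $i$, or on its preimage in level $2L$. There $T_\ell=0$ for $\ell\equiv3\bmod4$. As $\rb$ is not induced from $\Q(i)$, the last step of the proof of Proposition \ref{prop:loc} gives the claim.

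Thus the dimensions are $x\Theta(1)+y\Theta(\zeta)$ for some constants $x,y$. This is the assertion, with $a=x+y$ and $b=x-2y$. For trivial $\rb$, subtract all irreducible classes from the usual dimension formula for the newspace \cite{Mdim}. That formula is linear in $\Theta(1),\Theta(\zeta),\Theta(i)$, and its last coefficient is the stated $z$.
\end{proof}

The second formula also holds for $L=1$, since all forms of level 2 are Eisenstein \cite{Ta}.

We will also use Hida's weight independence of ordinary forms \cite{Hi}, as follows.
\begin{itemize}
\item[(H)] For $k\ge4$, the number of newforms of level $L$ with given $\rb$ and given nonzero $a_2\bmod\lambda$ equals the number of such newforms of weight 2 and level $L$ or $2L$.
\end{itemize}
The usual proof applies at the prime 2. Indeed, in level $4L$ the group $\Gamma$ acts freely on $Y$, so projection to the extreme weight of $V$ identifies the ordinary parts mod 2 in weights $k$ and 2.

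\section{Dihedral classes in weight 2}\label{sec:dih}

In this section $k=2$, and $f$ has type $d$, with $\rb=\Ind_K^\Q\psi$. We prove the following.

\begin{thm}\label{thm:wt2}
The sign $u_d$ is constant on the newforms $g\equiv f$ if and only if $\rb|_{G_2}$ is nontrivial and $\Sel(f)=0$.
\end{thm}

We will use Fontaine's bound \cite{F}: the upper ramification groups $G_2^u$ with $u>1$ act trivially on any finite flat commutative group scheme over $\Z_2$ killed by 2.

\subsection{Hecke algebras}
Let $\F$ be a finite field containing the values of $\psi$. We may compute $\Sel(f)$ with coefficients in $\F$. Choose an odd prime $p_0\mid d$, and let $D$ be whichever of $N$, $N/p_0$ has an even number of prime factors. Let $q$ be 1, or a prime $q\nmid6N$ inert in $K$. Let $X_q/\Q$ be the complete Shimura or modular curve of discriminant $D$ and Eichler level $qN/D$.

Tensor the 2-adic Tate module of $\Jac X_q$ with $W(\F)$, and localize at the eigenvalues $a_\ell(f)\bmod\lambda$ for $\ell\nmid Nq$. Call the result $\Lambda_q$. As $\rb$ ramifies at $p_0$, only newforms of levels $N$ and $Nq$ occur in it. Let $\T_q$ be the $W(\F)$-algebra generated on $\Lambda_q$ by the $T_\ell$ for $\ell\nmid Nq$ and the involutions $u_p$ for $p\mid Nq$. It is reduced and local, with maximal ideal $\m$ and residue field $\F$.

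By \cite{C} there is a representation $\rho=(\rho_{ij}):G_\Q\to\mathrm{GL}_2(\T_q)$ with $\tr\rho(\Fr_\ell)=T_\ell$ and with determinant the cyclotomic character $\kappa$. It can be defined over the subalgebra generated by the odd $T_\ell$. Its image spans $M_2(\T_q)$, and the Galois action makes $\Lambda_q$ a faithful $M_2(\T_q)$-module. In particular $\rho$ embeds in a power of $\Lambda_q$, so $\rho\bmod2$ is finite flat at 2 if $N$ is odd.

Let $c$ be a complex conjugation. Choose $g_1\in G_K$ with $\psi(g_1)\ne1$, and put $g_0=cg_1cg_1^{-1}$. Then $\psi(g_0)\ne1$ and $cg_0c=g_0^{-1}$. So we may choose a basis in which $\rho(g_0)$ is diagonal, $\rho(c)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $\rb|_{G_K}=\mathrm{diag}(\psi,\psi^{-1})$.

Let $J\subset\T_q$ be generated by the $\rho_{12}(g)$, or equivalently by the $\rho_{21}(g)$, for $g\in G_K$. Comparing $\tr\rho(gc)$ and $\tr\rho(g_0gc)$ shows that $J$ is generated by the traces outside $G_K$. Hence it is generated by the $T_\ell$ with $\ell\nmid2Nq$ inert in $K$.

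Suppose $p\mid2N$ and $\psi$ is unramified at $p$. Each newform in $\Lambda_q$ is then Steinberg or ordinary at $p$. As $\T_q$ is reduced, for $g,h\in G_p$ we have
\begin{equation}\label{eq:ord}
\bigl(\rho(g)-\kappa\eta^{-1}(g)\bigr)\bigl(\rho(h)-\eta(h)\bigr)=0,\qquad\tr\rho(g)=\kappa\eta^{-1}(g)+\eta(g).
\end{equation}
Here $\eta$ is unramified. Its value on Frobenius is $u_p$ if $p\mid N$, and is the unit root of $X^2-T_2X+2$ otherwise. Note that $\kappa\equiv1\bmod2$.

Let $\bar J$ be the image of $J$ in $\T_q/2$. For a linear form $\phi:\bar J/\m\bar J\to\F$, put $y_\phi(g)=\psi(g)\phi(\rho_{12}(g))$ for $g\in G_K$. By restriction to $H$ and class field theory, we view $\Sel(f)$ as a subspace of $H^1(K,\psi^2)$.

\begin{lem}\label{lem:classes}
Suppose $\rb|_{G_2}$ is nontrivial. Then $\phi\mapsto y_\phi$ is an injection into $H^1(K,\psi^2)$, and $y_\phi$ satisfies {\rm(S1)--(S4)} away from $q$.
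\end{lem}

\begin{proof}
Matrix multiplication shows that $y=y_\phi$ is a cocycle. Since $y(g_0)=0$, it is a coboundary only if it is zero, that is, only if $\phi=0$. Condition (S1) is clear.

Suppose $p\mid2N$ is not split and $\psi$ is unramified at $p$, so that $H_\fP=K_p$. The restriction of $y$ to $\Q_p^\times$ corresponds to its corestriction to $G_p$. This sends $h\in G_p\setminus G_K$ to
\[ y(h^2)=\phi\bigl(\rho_{12}(h)\tr\rho(h)\bigr)=\rb_{12}(h)\,\phi\bigl(\eta(h)+\eta(h)^{-1}\bigr). \]
Such $h$ generate $G_p$, and $\rb_{12}(h)$ does not depend on $h$. So the corestriction is unramified, and it is zero when $\eta^2=1$. This proves (S2), and shows that $y(-1)=0$ if $p=2\nmid N$.

For (S3) with $\psi$ unramified, $H_\fP/\Q_2$ is unramified or has ramification break 1. So Fontaine's bound says that $y$ kills $1+\fP^2$. If $\psi$ is ramified, the extension is tame with ramification index 3, and the bound says that $y$ kills $1+\fP^4$. Inertia acts trivially on $(1+\fP^3)/(1+\fP^4)$ and nontrivially through $\psi^2$, so $y$ kills $1+\fP^3$. Modulo squares this group equals $1+\fP^2$, which contains $-1$.

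For (S4) we have $\psi(\fl)\ne1$. Take $h=\Fr_\fl$ in \eqref{eq:ord}. The second column of $\rho(h)-\eta(h)$ is a unit multiple of $(x,1)^t$ with $x\in J$. Mod 2, it is an eigenvector for $G_\fl$ with character $\eta^{-1}$. Hence $y(g)=(1-\psi(g)^2)\phi(x)$ on $G_\fl$, which is a coboundary.
\end{proof}

\subsection{The case of a trivial Selmer group}

\begin{lem}\label{lem:recip}
If $\rb|_{G_2}$ is nontrivial, then $u_d=1$ in $R=\T_1/(2,J)$.
\end{lem}

\begin{proof}
Over $R$ we have $\rho|_{G_K}=\Psi\oplus\Psi^{-1}$ for a character $\Psi$ lifting $\psi$. We compute the factors in the reciprocity law $\prod_v\Psi_v(\sqrt{-d})=1$. They are 1 away from $2N$.

Suppose $p\mid2N$ is not split and $\psi$ is unramified at $p$. For $h\in G_p\setminus G_K$, all entries of $\rho(h)-\eta(h)$ are units. So \eqref{eq:ord} gives $\Psi_p=\eta^{-1}\circ N_{K_p/\Q_p}$, and the factor is $u_p$ if $p\mid d$ and 1 otherwise. If 2 splits, the eigenvector in the last proof shows that $\Psi$ is unramified at $\fl$, hence also at $\bar\fl$, and both factors are 1.

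It remains to treat $p=2$ with $\psi$ ramified, so that $N$ is odd. Since $\sqrt{-d}\equiv1\bmod2\fo_K$, it suffices to show that $\Psi$ is tame. The inertia module $R(\Psi)$ is finite flat over $W(\bar\F_2)$, and is a successive extension of copies of $\F_4(\psi)$ as an $\F_4$-module. It has no trivial constituent, so its model is connected with connected dual.

By Fontaine's theory (see \cite{Co}), such group schemes form an abelian category on which the generic fibre functor is exact and fully faithful, and they are classified by their finite Honda systems $(\mathcal D,\mathcal L)$. For an object killed by 2, we have $\mathcal D=\mathcal L\oplus\mathsf F\mathcal D$, the operator $\mathsf V$ is injective on $\mathcal L$, and $\mathsf F,\mathsf V$ are nilpotent.

The $\F_4$-action gives a grading $\mathcal D=\mathcal D_0\oplus\mathcal D_1$, for which $\mathcal L$ is graded and $\mathsf F,\mathsf V$ have degree 1. For $\F_4(\psi)$ the spaces $\mathcal L,\mathcal D_0,\mathcal D_1$ are lines, say with $\mathcal L=\mathcal D_0$. By exactness, $R(\Psi)$ also has $\mathcal L=\mathcal D_0$ and $\dim\mathcal D_0=\dim\mathcal D_1$. So $\mathsf F$ and $\mathsf V$ map $\mathcal D_0$ bijectively to $\mathcal D_1$, and they kill $\mathcal D_1$. By Lang's theorem, $\mathcal D_0$ has a basis fixed by the semilinear map $\mathsf V^{-1}\mathsf F$. The Honda system is therefore a direct sum of simple ones. Thus $R(\Psi)$ is a semisimple inertia module, and $\Psi$ is tame.
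\end{proof}

Now suppose $\rb|_{G_2}$ is nontrivial and $\Sel(f)=0$. Lemma \ref{lem:classes} and Nakayama's lemma give $J\subset2\T_1$. By Lemma \ref{lem:recip}, the idempotent $(1+u_d)/2$ lies in the local ring $\T_1$. So $u_d$ is constant, which proves one direction of Theorem \ref{thm:wt2}.

\subsection{The case of a constant sign}
For the rest of the section, assume that $u_d$ is a scalar on $\Lambda_1$. Let $\Sigma$ be the set of fixed points of the Atkin--Lehner involution $w$ of $X=X_1$ attached to $d$. As $d>3$, these are the points with CM by an order containing $\Z[\sqrt{-d}]$ \cite{O}. The Hecke operators act on the Tate cohomology group $\hat H^0(\langle w\rangle,\Div X)=\F_2[\Sigma]$. Isogenies not fixed by $w$ cancel in pairs, so $T_\ell$ acts by summing over the $K$-linear $\ell$-isogenies only.

\begin{lem}\label{lem:smith}
We have $\Lambda_1/2\simeq\F[\Sigma]_\m$ as Hecke and Galois modules. In particular $J\Lambda_1\subset2\Lambda_1$.
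\end{lem}

\begin{proof}
Consider the exact sequences of groups over $\bar\Q$
\[ 1\to\bar\Q^\times\to\bar\Q(X)^\times\to\Div X\to\Pic X\to0,\qquad0\to\Jac X\to\Pic X\to\Z\to0. \]
The Tate cohomology of $\bar\Q(X)^\times$ vanishes, by Hilbert's Theorem 90 and Tsen's theorem. On $\bar\Q^\times$ and $\Z$ the operator $T_\ell$ acts by $\ell+1$, so their cohomology vanishes after localizing at $\m$. Also $\Jac X$ modulo its 2-power torsion is uniquely 2-divisible. Therefore
\[ \hat H^i(\langle w\rangle,\Lambda_1\otimes\Q_2/\Z_2)\simeq\bigl(\hat H^i(\langle w\rangle,\Div X)\otimes\F\bigr)_\m. \]
The right side vanishes for $i=1$, so the scalar by which $w$ acts on $\Lambda_1$ is $-1$. Now $i=0$ gives the isomorphism. For inert $\ell$ there is no $K$-linear $\ell$-isogeny, which gives the last statement.
\end{proof}

\begin{lem}\label{lem:nontriv}
The representation $\rb|_{G_2}$ is nontrivial.
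\end{lem}

\begin{proof}
Suppose it is trivial. Then $d\equiv7\bmod8$, $N$ is odd, and every weight 2 newform of level $N$ with representation $\rb$ has $a_2\equiv1$. So the localizations in Lemma \ref{lem:smith} and its proof may be taken at the maximal ideal $\n$ attached to $\rb$ in the algebra generated by the odd $T_\ell$.

Write $\Sigma=\Sigma_1\sqcup\Sigma_2$ according to the conductor of the order. Each part is a nonempty union of torsors under the class group of $K$, and is defined over the Hilbert class field. Hence $\Lambda_1/2$ is unramified at 2.

Let $\Lambda^0\subset\Lambda_1$ be the saturated submodule given by the ordinary filtration. Then $G_2$ acts by $\kappa\eta^{-1}$ on $\Lambda^0$ and by $\eta$ on the quotient. Choose $\tau$ in inertia with $\kappa(\tau)=-1$. Then $(1-\tau)/2$ preserves $\Lambda_1$ and is a $\T_1$-linear projection onto $\Lambda^0$. So the filtration stays exact modulo $\n$ and splits as a sequence of $\T_1$-modules. But $G_2$ acts on $\Lambda_1/\n\Lambda_1$ through $\rb$, hence trivially. So $\eta(\Fr_2)=1$ on both graded pieces, and $T_2=1$ on $\Lambda_1/\n\Lambda_1$.

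On the other hand, the odd $T_\ell$ preserve each $\F[\Sigma_i]$, while $T_2$ maps $\F[\Sigma_2]$ into $\F[\Sigma_1]$. This forces $\F[\Sigma_2]/\n\F[\Sigma_2]=0$. That is false, because the class group acts on $\F[\Sigma_2]$ with $\psi$ as a quotient.
\end{proof}

\begin{lem}\label{lem:aux}
For every prime $q\nmid6N$ inert in $K$, there is a class in $H^1(K,\psi^2)$ which is ramified at $q$ and satisfies {\rm(S1)--(S4)} elsewhere.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda_q$ and $\T=\T_q$. Let $\tau$ generate the pro-2 quotient of inertia at $q$, and put $\xi=\rho_{12}(\tau)\in J$. We have
\begin{equation}\label{eq:mono}
(\rho(\tau)-1)(\rho(\Fr_q)-u_q)=0,\qquad\tr(\rho(\tau)-1)=0,
\end{equation}
as one checks on the old and new parts separately. All entries of $\rho(\Fr_q)-u_q$ are units, so all entries of $\rho(\tau)-1$ are multiples of $\xi$.

The reduction of $X_q$ at $q$ consists of two copies of $X_1$ crossing at the supersingular points \cite{R,B}. This gives saturated Hecke submodules $\Lambda^t\subset\Lambda^f=\ker(\tau-1)$ of $\Lambda$, with $\Lambda^f/\Lambda^t\simeq\Lambda_1^2$. The cokernel of $\tau-1:\Lambda\to\Lambda^t$ is the localized component group.

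This cokernel vanishes. Indeed, by the monodromy pairing it is the localization of the module of functions $\bigoplus_xW(\F)/|\Gamma_x|$, where $x$ runs over the supersingular points and $\Gamma_x=\mathrm{Aut}(x)/\pm1$. For $\ell\equiv3\bmod4$ prime to $Nq$, a Sylow 2-subgroup of $\Gamma_x$ acts freely on the $\ell+1$ neighbours of $x$, so $T_\ell$ kills this module. Some such $T_\ell$ is a unit, because $\rb$ is not induced from $\Q(i)$.

By \eqref{eq:mono} and Lemma \ref{lem:smith},
\[ J(\rho(\Fr_q)-u_q)\Lambda\subset J\Lambda^f\subset2\Lambda+\Lambda^t\subset(2,\xi)\Lambda. \]
The matrices $x$ with $Jx\Lambda\subset(2,\xi)\Lambda$ form a two-sided ideal of $M_2(\T)$, and it contains a matrix with a unit entry. Hence $J\Lambda\subset(2,\xi)\Lambda$.

Suppose $\xi\in2\T+\m J$. Nakayama's lemma then gives $J\Lambda\subset2\Lambda$. So $\Lambda^t=(\tau-1)\Lambda\subset2\Lambda$, and $\Lambda^t=0$ because it is saturated. Thus no newform of level $Nq$ occurs in $\Lambda$. But $u_d$ has nonzero trace on these newforms, by Theorem \ref{thm:trace} in level $Nq$. This contradiction shows that $\phi(\xi)\ne0$ for some $\phi$, and $y_\phi$ is the required class.
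\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:wt2}]
Let $y\in\Sel(f)$, and let $y^c\in H^1(K,\psi^{-2})$ be its conjugate. Let $y'$ be the class of Lemma \ref{lem:aux}. The local invariants of $y'\cup y^c\in H^2(K,\F)$ sum to zero. We claim that they vanish away from $q$. Since $[H:K]$ is odd, we may check this over $H_\fP$, where the pairing is the $\F$-linear extension of the Hilbert symbol.

Under (S1) both classes are unramified. Under (S2) both have zero corestriction, so they are restricted from $\Q_p$, and restriction to $K_p$ kills $H^2(\Q_p,\F)$. Under (S4), $y'$ vanishes at $\fl$ and $y^c$ vanishes at $\bar\fl$. Under (S3), let $e$ be the ramification index of $H_\fP/\Q_2$. The characters trivial on $1+\fP^2$ are the Kummer classes of $1+\fP^{2e-1}$, so they pair trivially with each other if $e\ge2$. If $e=1$, the characters trivial on $\pm(1+\fP^2)$ are spanned by the unramified one and the Kummer class of $-1$. These pair trivially because $[H_\fP:\Q_2]=2$.

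So the invariant at $q$ vanishes too. There $y'$ is ramified and $y^c$ is unramified, so $y^c$, and hence $y$, is locally trivial at $q$. As $q$ varies, the Chebotarev theorem gives $0=y((ch)^2)=y^c(h)+y(h)$ for all $h\in G_H$. But $y$ and $y^c$ transform by the distinct characters $\psi^2$ and $\psi^{-2}$. Hence $y=0$.
\end{proof}

\section{Congruences}\label{sec:cong}

It is convenient to record signs by $\chi=-\eps$, the pattern of the $u_p$, extended multiplicatively to the divisors of $N$. In any Hecke-stable piece of $S_k^\new(N)^*$, the multiplicity of $\chi$ is
\begin{equation}\label{eq:mult}
2^{-\omega(N)}\sum_{d\mid N}\chi(d)\tr u_d.
\end{equation}

\subsection{Non-Eisenstein classes}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $D$ be the number of newforms $g\equiv f$. If $f$ has no type, only the term $d=1$ survives in \eqref{eq:mult}, by Theorem \ref{thm:trace}. If $f$ has type $d$, the multiplicity is $2^{-\omega(N)}(D+\chi(d)t)$, where $t$ is the trace of $u_d$ on the class. So it suffices to show that $D=|t|$ exactly when $f$ is exceptional. For $k=2$ this is Theorem \ref{thm:wt2}.

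Let $k\ge4$, and put $v=2^rh_d$. In Proposition \ref{prop:dim} we have $z=0$, so $a$ and $b$ are the numbers of weight 2 newforms of levels $L$ and $2L$ with representation $\rb$. We use Theorem \ref{thm:trace} for all traces. Whenever we reduce to weight 2 below, the Selmer conditions for the weight 2 class are those defining $\Sel(f)$.

\emph{Case 1: $d$ is even.} The extension $K_2/\Q_2$ has ramification break 2, so $a=0$ by Fontaine's bound. Thus $D=\alpha b$ and $|t|=v\le b$. Equality $D=|t|$ holds if and only if $k\le6$ and it holds in weight 2 and level $N$. This is (c).

\emph{Case 2: $\psi$ is ramified.} Here $b=0$, $a\ge v$, and all forms concerned have $a_2\equiv0$. So $D$ is $(\alpha+\beta)a$ or $2\beta a$. This is $2a$ for $k=4$ and is larger for $k\ge6$. Also $|t|\le2v$, with equality for $k=4$. So $D=|t|$ if and only if $k=4$ and equality holds in weight 2 and level $L$. This is the first part of (b).

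In the remaining cases $d$ is odd and $\psi$ is unramified. Then $a>0$, and the weight 2 forms have $a_2\not\equiv0$.

\emph{Case 3: $N$ is even.} Then $|t|$ does not depend on $k$, so $|t|\le b<2\beta a+\alpha b=D$.

\emph{Case 4: $N$ is odd and $d\not\equiv7\bmod8$.} If $a_2(f)\not\equiv0$, then $t=0$. Otherwise (H) gives $D=(\alpha+\beta-1)a+(\beta-1)b$, while $|t|$ is at most its value in weight 2, which is at most $a$. So equality requires $k=4$, where $D=a$. Then $t=0$ if $d\equiv3\bmod8$, and $|t|=v$ as in weight 2 if $d\equiv1\bmod4$. This is the second part of (b).

\emph{Case 5: $d\equiv7\bmod8$.} If $a_2(f)\equiv0$, then $t=0$. Otherwise compare with the class of weight 2 and level $N$ having the same $\rb$ and $a_2$. It has the same $|t|$. By (H) its size is at most $D$, and equals $D$ if $a_2(f)\not\equiv1$. If $a_2(f)\equiv1$, then $\rb|_{G_2}$ is trivial, and its size exceeds $|t|$ by Theorem \ref{thm:wt2}. This is (d).
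\end{proof}

\subsection{Eisenstein classes}

\begin{prop}\label{prop:eis}
Suppose $\omega=\omega(N)$ is even, and let $\rb$ be trivial.
\begin{enumerate}[\rm(i)]
\item All but at most $1+\binom{\omega+1}{2}$ sign patterns occur among the Eisenstein newforms in $S_2^\new(N)$.
\item The number $\bar m=2^{-\omega}\dim S_2^\new(N)^*_{\rb}$ is at least $(\omega-3)/4$, and at least $(\omega-2)/2$ if $N$ is odd.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m(\chi)$ count the Eisenstein newforms with pattern $\chi$, and put $g=m(1)$. For $d>1$ put $\gamma_d=-2^{-\omega}t_d$. By Theorem \ref{thm:trace} and genus theory, $4\gamma_d$ is a nonnegative integer, and it is even if $N$ is odd. By \eqref{eq:mult},
\begin{equation}\label{eq:RH}
\bar m=g-1+\sum_d\gamma_d,\qquad m(\chi)=g-1+2\sum_{\chi(d)=-1}\gamma_d\quad(\chi\ne1).
\end{equation}

Let $X$ be the Shimura curve of discriminant $N$, and $W$ its Atkin--Lehner group, which acts on differentials by the $u_d$. We have $\gamma_d>0$ exactly when $w_d$ has a fixed point \cite{O}. Let these $w_d$ generate a subgroup of rank $s$. Then $s\ge1$, since $\gamma_N>0$.

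A character $\chi\ne1$ trivial on this subgroup gives an unramified double cover $X/\ker\chi\to X/W$, hence a nonzero class in $H^1(X/W,\F_2)$. The two pullbacks of this cover under the correspondence $T_\ell$ agree. So $T_\ell$ acts on the class by $\ell+1=0$ for odd $\ell\nmid N$. The Eisenstein part of $H^1(X/W,\F_2)$ has dimension $2g$, whence $2g\ge\omega-s$.

For odd $N$, part (ii) follows from $\sum\gamma_d\ge s/2$. In general it follows from $\sum\gamma_d\ge(s+1)/4$. If the latter failed, the $w_d$ with $\gamma_d>0$ would be independent, each with $\gamma_d=1/4$, and some $m(\chi)$ in \eqref{eq:RH} would not be an integer.

For (i), no pattern is missing if $g\ge2$. If $g=1$, at most $2^{\omega-s}-1\le3$ are missing. If $g=0$, then $W$ has a basis of elements with $\gamma_d>0$, and a missing $\chi$ equals $-1$ on at most two of them. This leaves at most $1+\omega+\binom\omega2$ patterns.
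\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\rb=\rb_f$, and let $a,b,z$ be as in Proposition \ref{prop:dim}.

First let $\rb$ be irreducible. There is a newform of weight $k$ and level $N$ with representation $\rb$ and $a_2\equiv0$. For even $N$ take $f$. For odd $N$, (H) shows that there are at least $(\alpha+\beta-1)a+(\beta-1)b>0$ of them. Such a form is not exceptional, since $k\ge8$, so Theorem \ref{thm1} applies.

From now on let $\rb$ be trivial. Put $\omega=\omega(L)$, $A=2^{-\omega}a$, $B=2^{-\omega}b$, and $c_1=2^{-\omega}|z|\in\{0,\frac14\}$. For $1<d\mid2L$, put $c_d=2^{r-1-\omega}h_d$ if no prime factor of $L$ splits in $\Q(\sqrt{-d})$, and $c_d=0$ otherwise; here $r$ is the number of prime factors of $L$ not dividing $d$.

Let $P_1,P_3,P_7,P_2$ be the sums $-\mu(L)\sum\chi(d)c_d$ over $d\equiv1\bmod4$ (including $d=1$), $d\equiv3\bmod8$, $d\equiv7\bmod8$ and even $d$, respectively. Let $C_j\ge|P_j|$ be the corresponding sums of the $c_d$, and put $Q=-2\mu(L)\chi(2)c_1$. Write $m_k(N,\chi)$ for the multiplicity of $\chi$ in $S_k^\new(N)^*_{\rb}$, and $m_k^0$ for its part with $a_2\equiv0$. Theorem \ref{thm:trace}, Proposition \ref{prop:dim} and (H) give
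\begin{align}
m_2(L,\chi)&=A+P_1+2P_3+2P_7,\label{eq:1}\\
m_k^0(L,\chi)&=(\alpha+\beta-1)A+(\beta-1)B+e_1P_1+(e_1+e_3)P_3\quad(k\ge4),\label{eq:2}\\
2m_k(2L,\chi)&=2\beta A+\alpha B-e_1P_1-2e_3P_3-e_1P_2-e_2Q.\label{eq:3}
\end{align}
All multiplicities are nonnegative, except that $m_2(N,1)$ may be $-1$ when $\omega(N)$ is even. We must show that \eqref{eq:2} is positive if $N=L$, and that \eqref{eq:3} is positive if $N=2L$.

\emph{Suppose $k\ge28$.} Replacing $k-24$ by $k$ increases both expressions by $8(2A+B)$. So $2A+B\ge0$, and it suffices to exclude equality. If $2a+b=0$, the dimensions in Proposition \ref{prop:dim} are periodic in $k$ with mean zero. They then vanish for all $k\ge4$, contrary to the existence of $f$.

In the remaining cases we have $\omega\ge3$, and $k\ge8$ gives $\alpha\ge3$ and $\beta\ge2$.

\emph{Suppose $\omega$ is odd.} In weight 2 and level $L$, the dimension is at least $|t_L|\ge2^{\omega-1}$, so $A+c_1\ge\frac12$. Proposition \ref{prop:eis} in level $2L$ gives $B-c_1\ge\frac12$. Hence $A,B>0$ and $A+B\ge1$.

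Taking $k=4$ and $\chi=1$ in \eqref{eq:2} gives $C_1\le A$. Taking $\chi(p)=\left(\frac{-1}{p}\right)$ in \eqref{eq:1} gives $2C_3\le A+C_1$. So $C_1+2C_3\le3A$, and \eqref{eq:2} is at least $A+B>0$. Taking $k=2$ and $\chi=1$ in \eqref{eq:3} gives $C_1+2C_3+C_2+|Q|\le B+2$. So \eqref{eq:3} is at least $4A+2B-2>0$.

\emph{Suppose $\omega$ is even.} Proposition \ref{prop:eis} in level $L$ gives $A-c_1\ge1$. The added eigenform in level $2L$ gives $B+c_1>0$. Hence $A\ge1$ and $A+B>1$. Taking $\chi=1$ in \eqref{eq:1} gives $C_1+2C_3\le A+1$. So \eqref{eq:2} is at least $(\alpha-1)A+(\beta-1)(A+B)-1>0$.

Taking $k=2$ and both values of $\chi(2)$ in \eqref{eq:3} gives $|P_2+Q|\le A+B+1$. As $|Q|\le\frac12$ and $\alpha\le\beta+1\le2\beta-1$, the expression \eqref{eq:3} is at least
\[ (\alpha-1)(A+B)+(2\beta-\alpha-1)A-2-\tfrac12|e_1-e_2|>2\beta-4-\tfrac12|e_1-e_2|. \]
The right side is $0$ for $k=8$, and is positive for $k\ge10$.
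\end{proof}

\begin{rem}\label{rem:ex}
For $N=11,23,26$, the group $\Pic\Z[\sqrt{-N}]$ has a character of order 3. For the induced representation, Theorem \ref{thm:trace} gives $|t_N|=1,2,2$ in weight 2, which in each case is $\dim S_2^\new(N)$. So these newforms are exceptional. By the proof of Theorem \ref{thm1}, there are then exceptional forms of weight 4 in levels 11 and 22, of weights 4 and 6 in level 26, and of every weight in level 23.

In particular, Theorem \ref{thm2} fails for $(N,k)=(26,6)$. Its conclusion also fails for $(30,8)$ and $(6,26)$, because $\dim S_8^\new(30)=6<8$ and $\dim S_{26}^\new(6)=3<4$. Finally, $\dim S_2^\new(210)=5$, so the bound of 11 missing patterns in Proposition \ref{prop:eis} is attained there.
\end{rem}

\end{document}
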